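\documentclass[11pt, a4paper]{amsart}

\usepackage[left=3cm, top=3cm,bottom=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PAff}{PAff}

\begin{document}

\title{A short proof that circle rotations are distorted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every small rotation of the circle as a product of three conjugates of rotations whose angles, in absolute value, add up to three quarters of its own. The conjugating maps do not depend on the angle and may be taken piecewise affine or smooth. It follows at once that irrational rotations are distorted in $\PAff_+({\bf S}^1)$ and in $\Diff^{\infty}(\mathbb R/\mathbb Z)$, as was first shown by Banecki and Szarek and by Avila, respectively.
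\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $\mathcal G$ of a group $H$ and an element $w$ of the subgroup it generates, let $|w|_{\mathcal G}$ be the length of a shortest word in the elements of $\mathcal G$ and their inverses that represents $w$. The sequence $|w^n|_{\mathcal G}$ is subadditive, so by Fekete's lemma
$$
\lim_{n\to\infty}\frac{|w^n|_{\mathcal G}}{n}
$$
exists and is finite. One calls $w$ {\it distorted} in $H$ if $\mathcal G$ can be chosen to make this limit zero. The concept goes back to M. Gromov \cite{Gromov}.
\vskip2mm

J. Franks and M. Handel \cite{F_H} asked whether an irrational rotation can be distorted in a group of circle diffeomorphisms. D. Calegari and M. Freedman \cite{C_F} gave a positive answer in class $C^1$, and A. Avila \cite{Avila} in class $C^\infty$. Avila's argument, which covers all recurrent diffeomorphisms, uses the Herman--Yoccoz linearization theorem and encodes infinitely many commutators in finitely many maps. J. Banecki and T. Szarek \cite{B_S} found an elementary proof for rotations that also applies to piecewise-affine homeomorphisms, and so settled a question from the list of A. Navas \cite{Navas}. For related and more recent work see \cite{Din, E_N, G_L}.

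The proof in \cite{B_S} is the simplest we know of and the closest to ours. It has two parts. The first is a recursive construction giving a logarithmic bound on the length of certain conjugates by powers of the rotation. The second is an equation with fixed coefficients, assembled from five nested auxiliary maps, which all small rotations satisfy. We take from \cite{B_S} the idea of applying such an equation to the powers of the rotation that are close to the identity. Our contribution is the equation (\ref{e:main}) below. It is verified by a direct cancellation, and its exponents are so unbalanced that the first part is no longer needed. Distortion follows from the triangle inequality alone, by the familiar argument for the Baumslag--Solitar relation $a^2=bab^{-1}$.
\vskip2mm

Throughout, ${\bf S}^1=\mathbb R/\mathbb Z$, and $G$ stands for either the group $\PAff_+({\bf S}^1)$ of orientation-preserving piecewise-affine homeomorphisms or the group $\Diff^{\infty}(\mathbb R/\mathbb Z)$ of smooth diffeomorphisms. We write $T_\beta(x)=x+\beta$ and compose maps from right to left.

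\begin{thm}
Every irrational rotation $T_\alpha$ is distorted in $G$.
\end{thm}

The generating set will consist of $T_\alpha$ and three explicit maps that do not depend on $\alpha$.

\section{Proofs}

The theorem rests on one lemma, which we state now and prove after using it.

\begin{lem}
There exist $f,g,h\in G$ such that, whenever $|\beta|<1/144$,
\begin{equation}\label{e:main}
T_{12\beta}=(h^{-1}T_{3\beta}\,h)\,(g^{-1}T_{-2\beta}\,g)\,(f^{-1}T_{4\beta}\,f).
\end{equation}
\end{lem}

\begin{proof}[Proof of the theorem]
Put $\mathcal G=\{T_\alpha,f,g,h\}$, $D(n)=|T_\alpha^n|_{\mathcal G}$ and $\ell=\lim_{n\to\infty} D(n)/n$. Let $A$ be the set of integers $n\ge0$ such that $n\alpha\equiv\beta \pmod 1$ for some $|\beta|<1/144$. It is infinite, because the multiples of $\alpha$ are dense in the circle. For $n\in A$, equation (\ref{e:main}) gives
$$
D(12n)\le D(3n)+D(2n)+D(4n)+6 .
$$
Dividing by $n$ and letting $n\to\infty$ in $A$, we get $12\ell\le 9\ell$. Hence $\ell=0$.
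\end{proof}

\begin{proof}[Proof of the lemma]
The idea is to stretch the circle inside one arc, inside a second arc, or inside both, so that its length becomes $3$, $4$ or $6$. The three factors in (\ref{e:main}) move points the same distance along these three longer circles.

Choose continuous non-decreasing functions $U,V\colon\mathbb R\to\mathbb R$, piecewise affine or smooth according to $G$, such that
\begin{align*}
U(x+1)&=U(x)+2, & U&=0\ \text{ on } [-3/4,\,0],\\
V(x+1)&=V(x)+3, & V&=0\ \text{ on } [-1/4,\,1/2].
\end{align*}
In the piecewise-affine case take $U(x)=8x$ on $[0,1/4]$ and $V(x)=12x-6$ on $[1/2,3/4]$. In the smooth case take primitives of bump functions supported in these intervals, with integrals $2$ and $3$. Thus $U$ grows only on $[0,1/4]+\mathbb Z$ and $V$ only on $[1/2,3/4]+\mathbb Z$, so {\it on any interval of length less than $1/4$ at least one of $U$, $V$ is constant}. Set
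$$
f(x)=\frac{x+U(x)}{3},\qquad g(x)=\frac{x+U(x)+V(x)}{6},\qquad h(x)=\frac{x+V(x)}{4}.
$$
These maps commute with $x\mapsto x+1$ and have slope at least $1/6$, so they define elements of $G$. It suffices to check (\ref{e:main}) on the real line.

Let $t=12\beta$ and $x_0\in\mathbb R$. Applying the three factors of (\ref{e:main}) to $x_0$ in turn, we obtain points $x_1,x_2,x_3$ with
\begin{align}
x_1+U(x_1)&=x_0+U(x_0)+t,\label{e:1}\\
x_2+U(x_2)+V(x_2)&=x_1+U(x_1)+V(x_1)-t,\label{e:2}\\
x_3+V(x_3)&=x_2+V(x_2)+t.\label{e:3}
\end{align}
We must show that $x_3=x_0+t$. As $U$ and $V$ are non-decreasing, these equations give $|x_i-x_{i-1}|\le|t|$ for $i=1,2,3$. So all four points lie in an interval $I$ of length at most $3|t|<1/4$, and there are two cases.

If $U$ is constant on $I$, then (\ref{e:1}) says that $x_1=x_0+t$. Adding (\ref{e:2}) and (\ref{e:3}) gives $x_3+V(x_3)=x_1+V(x_1)$, whence $x_3=x_1$.

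If $V$ is constant on $I$, then (\ref{e:3}) says that $x_3=x_2+t$. Adding (\ref{e:1}) and (\ref{e:2}) gives $x_2+U(x_2)=x_0+U(x_0)$, whence $x_2=x_0$.

In both cases $x_3=x_0+t$.
\end{proof}

The theorem is now proved. The two remarks below concern only the rate of distortion.

\begin{rem}
The proof produces explicit short words for all powers of $T_\alpha$. Finitely many multiples of $\alpha$ already meet every arc of length $1/144$, so $A$ has bounded gaps. Hence every $N\ge1$ equals $12n+s$ with $n\in A$ and $0\le s\le R$, where $R$ depends only on $\alpha$. Write $T_\alpha^N=T_\alpha^sT_\alpha^{12n}$, expand the last factor by (\ref{e:main}), and repeat with the exponents $4n$, $3n$ and $2n$. Since $3^{-4/5}+4^{-4/5}+6^{-4/5}<0.99$, induction on $N$ shows that the resulting word has length at most $100(R+6)N^{4/5}$.
\end{rem}

\begin{rem}
The argument of \cite{B_S} gives words of logarithmic length. With more generators, (\ref{e:main}) does too, once it is combined with the doubling construction of that paper, which we recall.

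Each of $f,g,h$ fixes $0$, so it is a product of an element of $G$ supported near $0$ and one equal to the identity near $0$. Hence, for some $J=[-r,r]$ with $r<1/2$, all three lie in a group generated by $T_{1/2}$ and finitely many maps $q\in G$ supported in $J$. Choose $\varepsilon>0$ with $r+2\varepsilon<1/2$, and $p\in G$ with $p(x)=x/2$ for $|x|\le r+2\varepsilon$. Add $p$, $T_{1/2}$ and the maps $q$ to $\mathcal G$.

For each $n$ there is an integer $j$, bounded independently of $n$, such that $(n+j)\alpha$ is within $\varepsilon$ of an integer. If $k\in G$ agrees with $T_\alpha^n$ on $J$, then $T_\alpha^{-2j}p^{-1}T_\alpha^{j}kp$ agrees with $T_\alpha^{2n}$ on $J$. Following the binary expansion of $n$, we get a word $k_n$ of length $O(\log n)$ that agrees with $T_\alpha^n$ on $J$. Then $T_\alpha^nqT_\alpha^{-n}=k_nqk_n^{-1}$ for each $q$, while $T_{1/2}$ commutes with $T_\alpha$. So $T_\alpha^nwT_\alpha^{-n}$ has length $O(\log n)$ for each fixed $w\in\langle f,g,h\rangle$. For $n\in A$ and $z=T_\alpha^n$, equation (\ref{e:main}) can be rearranged as
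$$
z^7=h^{-1}\cdot z^3(hg^{-1})z^{-3}\cdot z(gf^{-1})z^{-1}\cdot z^5fz^{-5}.
$$
As $A$ has bounded gaps, it follows that $|T_\alpha^N|_{\mathcal G}=O(\log N)$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Avila} A. Avila, {\it Distortion elements in $\Diff^\infty(\mathbb R/\mathbb Z)$}, arXiv:0808.2334 (2008).

\bibitem{B_S} J. Banecki and T. Szarek, {\it Distortion in the group of circle homeomorphisms}, arXiv:2104.11973 (2021).

\bibitem{C_F} D. Calegari and M. H. Freedman, {\it Distortion in transformation groups}, with an appendix by Y. de Cornulier, Geom. Topol. {\bf 10} (2006), 267--293.

\bibitem{Din} L. Dinamarca Opazo, {\it Distortion in groups of generalized piecewise-linear transformations}, arXiv:2406.13723 (2024).

\bibitem{E_N} H. Eynard-Bontemps and A. Navas, {\it How (not) to prove (un)distortion for diffeomorphisms of one-manifolds}, arXiv:2607.04001 (2026).

\bibitem{F_H} J. Franks and M. Handel, {\it Distortion elements in group actions on surfaces}, Duke Math. J. {\bf 131} (2006), 441--468.

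\bibitem{Gromov} M. Gromov, {\it Asymptotic invariants of infinite groups}, in: Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. {\bf 182}, Cambridge Univ. Press, 1993.

\bibitem{G_L} N. Guelman and I. Liousse, {\it Distortion in groups of affine interval exchange transformations}, arXiv:1705.00144 (2017).

\bibitem{Navas} A. Navas, {\it Group actions on 1-manifolds: a list of very concrete open questions}, in: Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\end{thebibliography}

\end{document}
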